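# A short proof of the comparison theorem for gradient descent and grid-tuned ridge regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richards, Dobriban and Rebeschini compared the best of $k$ gradient descent iterates with the best of $k$ ridge estimators in a random-effects linear model. Their main theorem says that the outcome depends on how fast the eigenvalues of the design decay. We give a short, self-contained proof under weaker hypotheses. For slow decay, the normalized excess risk is a weighted average whose weights concentrate at zero, and this gives the exact limit of the risk ratio. For fast decay, Bernoulli's inequality shows that no iterate can match the optimal shrinkage at two separated eigenvalues. The proof never locates the optimal stopping time.

## 1. The theorem

### 1.1 Setting

We use the model of [1]. The design $X\in\mathbb R^{n\times d}$ is fixed, and $Y=X\beta+\sigma\epsilon$. The vectors $\beta$ and $\epsilon$ are independent, with
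$$\mathbb E\epsilon=0,\qquad \mathbb E\epsilon\epsilon^\top=I_n,\qquad \mathbb E\beta\beta^\top=I_d/d .$$
Let $s_1\ge\dots\ge s_r>0$ be the nonzero eigenvalues of $\Sigma=X^\top X/n$. A *filter* $\Phi$ defines the estimator $\hat\beta_\Phi=\Phi(\Sigma)X^\top Y/n$. Ridge regression with penalty $\gamma$, and $t$ steps of gradient descent from zero with step size $\eta$, have the filters
$$\Phi^{\rm R}_\gamma(s)=\frac1{s+\gamma},\qquad \Phi^{\rm G}_t(s)=\eta\sum_{l=0}^{t-1}(1-\eta s)^l .$$

Put $\lambda=\sigma^2d/n$ and $\mu=\sigma_{\min}^2d/n$, where $\sigma_{\min}$ is a known lower bound on $\sigma$. These are called $\lambda_\star$ and $\lambda_{\min}$ in [1]. The *excess risk* of a filter is
$$\mathcal E(\Phi)=\mathbb E\|\hat\beta_\Phi-\beta\|^2-\mathbb E\|\hat\beta_{\Phi^{\rm R}_\lambda}-\beta\|^2 .$$
For an integer $k\ge2$, set
$$\eta=\frac1{k\mu},\qquad \delta=\frac{1-\mu}{k-1},\qquad \Gamma=\{\mu,\mu+\delta,\dots,1\}.$$
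The quantity of interest is the *relative sub-optimality*
$$\mathcal S=\frac{\min_{1\le t\le k}\mathcal E(\Phi^{\rm G}_t)}{\min_{\gamma\in\Gamma}\mathcal E(\Phi^{\rm R}_\gamma)} .$$
The rounding errors of the two tuning grids are
$$D=\frac{\operatorname{dist}(\lambda,\Gamma)}{\delta},\qquad K=\operatorname{dist}\Big(\frac1{\eta\lambda},\mathbb Z\Big)\le\frac12 .$$

### 1.2 What was known

The main theorem of Richards, Dobriban and Rebeschini [1, Theorem 1] assumes that $0<2\mu\le\lambda\le1$, that $D,K>0$, and that
$$k\ge C\lambda^{-1}\max\{1,\ \mu^{-1}\log(1+1/\lambda)\}\tag{1}$$
for a sufficiently large constant $C$. It has two conclusions.

* **Slow decay.** Let $s_i=i^{-\alpha}$ with $0<\alpha<1$. If $r$ exceeds a threshold depending on $\alpha,\lambda,k,\mu$, then
$$\mathcal S\simeq \frac1{D^2}\Big(\frac dn\Big)^2\Big(\frac{\sigma^2}{\sigma_{\min}}\Big)^4=\frac{\lambda^4}{D^2\mu^2}.$$
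* **Fast decay.** Let $s_i=i^{-\alpha}$ with $1<\alpha\lesssim\log k$, or $s_i=e^{-\rho(i-1)}$ with $0<\rho\lesssim\log k$. If $s_r\le\lambda$, then
$$\mathcal S\gtrsim\frac1{D^2}\Big(\frac dn\Big)^2(k\sigma^2)^2=\frac{k^2\lambda^2}{D^2}.$$

The implied constants are specified in [1, Theorems 2–5]. The slow-decay lower constant contains a factor $K^2$. This factor is displayed in Theorem 3 there and absorbed into $\simeq$ in Theorem 1. The fast-decay constant depends on $\alpha$ or $\rho$. We display these dependences, and show in Section 5 that the statements are false without them.

The proof in [1] is the only one I know. It passes through twelve auxiliary results and is organized around the stopping time that is ideal for a single eigenvalue,
$$t^\star(s)=\frac{\log(1+s/\lambda)}{-\log(1-\eta s)}.$$
For slow decay, it estimates increments of $t^\star$ by sharp logarithmic inequalities and splits the spectrum into three ranges. For fast decay, it proves that the risk decreases until an implicitly defined time. It then bounds that time for each spectrum and deduces that the large eigenvalues are overfitted.

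Related work compares the risks themselves. Ali, Kolter and Tibshirani [2] bound the risk of gradient flow at time $1/\gamma$ by $1.69$ times that of ridge regression with penalty $\gamma$. Wu et al. [3] and Kim et al. [4] prove instance-wise comparisons for random designs. These constant-factor comparisons do not determine the ratio of the two gaps that define $\mathcal S$.

### 1.3 What is proved here

**Theorem A.** *Assume $0<2\mu\le\lambda\le1$, $\lambda\notin\Gamma$ and $k\mu\ge1$.*

**(a)** *Let $s_i=i^{-\alpha}$ with $0<\alpha\le1$. For fixed $\alpha,\lambda,k,\mu$,*
$$\lim_{r\to\infty}\mathcal S=\left(\frac{\min_{1\le t\le k}|\eta t-1/\lambda|}{\min_{\gamma\in\Gamma}|1/\gamma-1/\lambda|}\right)^2.\tag{2}$$
*If $K>0$, there is a threshold $r_0(\alpha,\lambda,k,\mu)$ such that for all $r\ge r_0$,*
$$\frac{K^2}5\cdot\frac{\lambda^4}{D^2\mu^2}\ \le\ \mathcal S\ \le\ 10K^2\cdot\frac{\lambda^4}{D^2\mu^2}.\tag{3}$$

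**(b)** *Let $s_i=i^{-\alpha}$ with $\alpha>1$, or $s_i=e^{-\rho(i-1)}$ with $\rho>0$. If $s_r\le\lambda$, then*
$$\mathcal S\ge c\,\frac{k^2\lambda^2}{D^2},$$
*where $c=10^{-5}(1-1/\alpha)\,64^{-\alpha}$ or $c=10^{-5}(1-e^{-\rho})^3e^{-4\rho}$, respectively.*

Condition (1) with $C\ge1/\log2$ implies $k\mu\ge1$. So Theorem A contains [1, Theorem 1], with the constants understood as in Section 1.2.

The main contribution is the proof, which occupies Sections 2–4. It also gives four improvements.

1. Condition (1) is replaced by $k\mu\ge1$, which says only that $\eta s_1\le1$. No upper bound on $\alpha$ or $\rho$ is needed.
2. The limit (2) is exact and includes $\alpha=1$. The factor $K^2$ appears on both sides of (3).
3. Part (b) covers the whole range of $\lambda$. The proof in [1] invokes its Theorems 4 and 5, which assume that $\lambda$ is below a small constant depending on $\rho$ or $\alpha$.
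4. The power-law constant decays exponentially in $\alpha$. The constant displayed in [1, Theorem 5] decays as $2^{-\Theta(\alpha^3)}$.

The risk identity in Section 2 is standard and is also the starting point of [1]. Two intuitions come from [1]: small eigenvalues dominate under slow decay, and different eigenvalues prefer different stopping times. The correspondence between $\eta t$ and $1/\gamma$ is the familiar one used in [2]. No result of these papers is assumed below.

## 2. Preliminaries

The hypotheses of Theorem A give
$$\eta\le1,\qquad \frac1{2k}\le\delta\le\frac1k\le\frac\lambda2,\qquad \lambda<1=s_1.\tag{4}$$
Indeed, $\delta\le1/k$ is equivalent to $k\mu\ge1$, and $\delta\ge1/(2k)$ follows from $\mu\le1/2$. Also $\lambda\neq1$, because $1\in\Gamma$.

We have
$$\hat\beta_\Phi-\beta=(\Phi(\Sigma)\Sigma-I)\beta+\sigma\Phi(\Sigma)X^\top\epsilon/n,$$
and the two terms are uncorrelated. Since $\sigma^2/n=\lambda/d$,
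$$d\,\mathbb E\|\hat\beta_\Phi-\beta\|^2=d-r+\sum_{i=1}^r\Big[(1-s_i\Phi(s_i))^2+\lambda s_i\Phi(s_i)^2\Big].$$
Completing the square gives
$$(1-s\Phi)^2+\lambda s\Phi^2=s(s+\lambda)\Big(\Phi-\frac1{s+\lambda}\Big)^2+\frac\lambda{s+\lambda}.$$
Therefore
$$d\,\mathcal E(\Phi)=\sum_{i=1}^r s_iF_\Phi(s_i),\qquad F_\Phi(s):=(s+\lambda)\Big(\Phi(s)-\frac1{s+\lambda}\Big)^2.\tag{5}$$
In particular, $\mathcal S$ depends only on $\lambda,k,\mu$ and $s_1,\dots,s_r$.

## 3. Slow decay: proof of (a)

Here $s_i\to0$ and $\sum_i s_i=\infty$. For each of our $2k$ filters, $F_\Phi$ is continuous at $0$. So, as $r\to\infty$,
$$\frac{d\,\mathcal E(\Phi)}{\sum_{i\le r}s_i}=\frac{\sum_{i\le r}s_iF_\Phi(s_i)}{\sum_{i\le r}s_i}\ \longrightarrow\ F_\Phi(0)=\lambda\Big(\Phi(0)-\frac1\lambda\Big)^2.\tag{6}$$
This is the usual Cesàro argument: all but finitely many $F_\Phi(s_i)$ lie within any given distance of $F_\Phi(0)$, and the relative weight of the exceptions tends to zero.

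We have $\Phi^{\rm G}_t(0)=\eta t$ and $\Phi^{\rm R}_\gamma(0)=1/\gamma$. Finite minima commute with limits, and the limiting ridge minimum is positive because $\lambda\notin\Gamma$. This proves (2).

It remains to estimate the two minima in (2). Since $1/(\eta\lambda)=k\mu/\lambda$ lies in $[1,k]$,
$$\min_{1\le t\le k}|\eta t-1/\lambda|=\eta K=\frac K{k\mu}.\tag{7}$$
The minimum of $|1/\gamma-1/\lambda|=|\gamma-\lambda|/(\gamma\lambda)$ is attained at one of the two grid points adjacent to $\lambda$. By (4), both lie in $[\lambda/2,3\lambda/2]$. The nearer one is at distance $D\delta\in[D/(2k),D/k]$ from $\lambda$. Hence
$$\frac D{3k\lambda^2}\le\min_{\gamma\in\Gamma}|1/\gamma-1/\lambda|\le\frac{2D}{k\lambda^2}.\tag{8}$$
So the limit (2) lies between $\frac14$ and $9$ times $K^2\lambda^4/(D^2\mu^2)$. When $K>0$, this gives (3) for all large $r$. ∎

## 4. Fast decay: proof of (b)

Put $x_i=s_i/\lambda$ and $W=\sum_{i\le r}\min(x_i,1/x_i)$.

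**Ridge regression.** Let $\gamma$ be a grid point nearest to $\lambda$. By (4), $|\gamma-\lambda|\le D/k$ and $\gamma\ge\lambda-\delta/2\ge3\lambda/4$. So (5) gives
$$d\,\mathcal E(\Phi^{\rm R}_\gamma)=\sum_i\frac{(\gamma-\lambda)^2s_i}{(s_i+\lambda)(s_i+\gamma)^2}\le\frac{16D^2}{9k^2\lambda^2}\sum_i\frac{x_i}{(1+x_i)^3}\le\frac{2D^2W}{k^2\lambda^2}.$$

**Gradient descent.** For a given $t$, let
$$\Delta_i=(1-\eta s_i)^t-\frac1{1+x_i}.$$
Since $s\Phi^{\rm G}_t(s)=1-(1-\eta s)^t$, identity (5) reads
$$d\,\mathcal E(\Phi^{\rm G}_t)=\sum_i(1+1/x_i)\Delta_i^2\ge\sum_i\Delta_i^2.$$
Dividing the two bounds gives
$$\mathcal S\ \ge\ \frac{k^2\lambda^2}{D^2}\cdot\frac{\min_t\sum_i\Delta_i^2}{2W}.\tag{9}$$

The key point is that two separated eigenvalues cannot both have a small error, whatever the value of $t$.

**Lemma.** *Let $q>1$ and suppose that $x_i=qx_j\ge1$. Then for every $t\ge1$,*
$$\Delta_i^2+\Delta_j^2\ \ge\ \frac{(1-1/q)^2}{1152\,q^2x_i^2}.$$

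*Proof.* Write $x=x_j$. Bernoulli's inequality gives $0\le1-\eta s_i\le(1-\eta s_j)^q$. The map $z\mapsto z^q$ is $q$-Lipschitz on $[0,1]$, so
$$\frac1{1+qx}-|\Delta_i|\ \le\ (1-\eta s_i)^t\ \le\ \big((1-\eta s_j)^t\big)^q\ \le\ \frac1{(1+x)^q}+q|\Delta_j|.$$
Rearranging,
$$(1+qx)\big(|\Delta_i|+q|\Delta_j|\big)\ \ge\ 1-\frac{1+qx}{(1+x)^q}=\int_0^x\frac{q(q-1)u}{(1+u)^{q+1}}\,du\ \ge\ \frac{1-1/q}{12}.$$
For the last step, use $x\ge1/q$ to restrict the integral to $[0,1/q]$, where $(1+u)^{q+1}\le2e<6$.

Finally, $1+qx\le2x_i$, and Cauchy–Schwarz gives $(|\Delta_i|+q|\Delta_j|)^2\le2q^2(\Delta_i^2+\Delta_j^2)$. The claim follows, since $2\cdot24^2=1152$. ∎

Let $N$ be the first index with $x_N\le1$. Since $s_1>\lambda\ge s_r$, we have $2\le N\le r$.

**Exponential decay.** Take $q=e^\rho$. Summing a geometric series over $i<N$ and another over $i\ge N$ gives $W\le2/(1-1/q)$. The lemma applies to the pair $(N-1,N)$, because $1<x_{N-1}=qx_N\le q$. Thus, for every $t$,
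$$\frac{\sum_i\Delta_i^2}{2W}\ \ge\ \frac{(1-1/q)^3}{4608\,q^4}.$$

**Power-law decay.** Take $q=2^\alpha>2$. Since $x_i\le(N/i)^\alpha$ for all $i$,
$$W\le N+\int_N^\infty(N/u)^\alpha\,du=\frac{N}{1-1/\alpha}.$$
Consider the pairs $(i,2i)$ with $N/4<i\le N/2$. They are disjoint and contained in $\{1,\dots,N\}$. With $m=\lfloor N/2\rfloor$, their number is $m-\lfloor m/2\rfloor\ge m/2\ge N/6$.

Each pair satisfies $1<x_i=qx_{2i}\le q^2$. By the lemma, it contributes at least $1/(4608q^6)$ to $\sum_i\Delta_i^2$. Thus, for every $t$,
$$\frac{\sum_i\Delta_i^2}{2W}\ \ge\ \frac{1-1/\alpha}{55296\cdot64^{\alpha}}.$$

In both cases, (9) gives (b). This completes the proof of Theorem A. ∎

## 5. Remarks on the constants

Nothing in this section is needed for Theorem A.

**The factor $K^2$ is necessary.** Fix $\mu=1/4$ and an even $k$, as large as desired. Let $\lambda$ decrease to $1/2$. For $\lambda$ close enough to $1/2$ we have $D,K>0$. But $1/(\eta\lambda)\to k/2$, so $K\to0$. By (3), the large-rank limit of $\mathcal S D^2\mu^2/\lambda^4$ tends to zero. The slow-decay lower bound therefore cannot hold with a constant independent of $K$.

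**The constant $c$ must depend on $\alpha$ or $\rho$.** Take $r=2$, $s_1=1$ and $s_2=\lambda=1/q$, where $q=2^\alpha$ or $q=e^\rho$. Choose $\mu\le\lambda/2$ so that $\mu/\lambda$ and $(\lambda-\mu)/(1-\mu)$ are irrational. Then $D,K>0$ for every $k$.

Let $k\to\infty$ and take $t=\lceil(\log2)/(\eta\lambda)\rceil\le k$. Then $\Delta_2\to0$ and $\Delta_1\to2^{-q}-1/(1+q)$. For ridge regression, the term $i=2$ of (5) is
$$\frac12\Big(\frac{\gamma-\lambda}{\gamma+\lambda}\Big)^2.$$
It is smallest at a grid point adjacent to $\lambda$, so by (4) it is at least $D^2/(50k^2\lambda^2)$. Hence every valid constant satisfies
$$c\le100\Big(\frac1{1+q}-2^{-q}\Big)^2\le\frac{100}{q^2}.$$
So $c$ must decay at least exponentially in $\alpha$ or $\rho$. It must also vanish as $\rho\to0$ if $\lambda$ is allowed to be close to $1$.

**For small $\lambda$, the constant is uniform as $\rho\to0$.** This feature of [1, Theorem 4] follows from the same lemma. Suppose $\rho\le1$ and $\lambda\le e^{-2}$. Put $\ell=\lfloor1/\rho\rfloor$ and $q=e^{\rho\ell}\in[\sqrt e,e]$. Then $N>2\ell$. The $\ell$ disjoint pairs $(i,i+\ell)$ with $N-2\ell<i\le N-\ell$ satisfy $1<x_i=qx_{i+\ell}\le q^2$. Since $\ell(1-e^{-\rho})\ge1-1/q$,
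$$\frac{\sum_i\Delta_i^2}{2W}\ge\frac{(1-1/q)^3}{4608\,q^6}\ge10^{-8}.$$
Together with Theorem A for $\rho\ge1$, this shows that $c=10^{-8}e^{-4\rho}$ is valid for all $\rho>0$ when $\lambda\le e^{-2}$.

**The rank threshold is effective.** On $[0,1]$, our $2k$ filters and $\Phi^{\rm R}_\lambda$ take values in $[0,\mu^{-1}]$ and have derivatives in $[-\mu^{-2},0]$. Hence $|F_\Phi'|\le5\mu^{-3}$, and the error in (6) is at most $5\mu^{-3}\sum s_i^2/\sum s_i$.

By (7) and (8), the minimum of $F_\Phi(0)$ over either class is at least $\min(K,D)^2/(9k^2)$. Both normalized minima are therefore within $5\%$ of their limits once
$$\frac{\sum_{i\le r}s_i^2}{\sum_{i\le r}s_i}\le\frac{\mu^3\min(K,D)^2}{900\,k^2}.$$
This implies (3), because $\frac14\cdot\frac{19}{21}>\frac15$ and $9\cdot\frac{21}{19}<10$.

## 6. The minimax theorem for orthogonal designs

The second contribution of [1] is its Theorem 6. It is proved there by a descent argument and the solution of a nonlinear recurrence. It also has a short proof, by covering an interval.

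Let $n=d$, $\sigma=1$ and $\Sigma=sI$ with $s>0$. Let $\mathbb E\beta\beta^\top=\psi I/d$, where $\psi\in[\psi_-,\psi_+]$ is unknown. Every spectral estimator has the form $\frac{1-\phi}{s}X^\top Y/n$ for a scalar $\phi$. Write $\mathcal E_\psi(\phi)$ for its excess risk over the best such estimator, which is optimally tuned ridge regression. Put
$$a=(1+s\psi_+)^{-1/2},\qquad b=(1+s\psi_-)^{-1/2},\qquad h=\frac{b-a}k.$$

**Theorem B** ([1, Theorem 6]). *We have*
$$\inf_{\phi_1,\dots,\phi_k}\ \sup_{\psi\in[\psi_-,\psi_+]}\ \min_j\ \mathcal E_\psi(\phi_j)=\frac{h^2}{s},$$
*and the infimum is attained at $\phi_j=\big(a+(j-\tfrac12)h\big)^2-h^2/4$.*

*Proof.* Let $u=(1+s\psi)^{-1/2}$, which ranges over $[a,b]$. The risk is
$$\psi\phi^2+\frac{(1-\phi)^2}s=\frac{(u-\phi/u)^2+1-u^2}{s},$$
so $\mathcal E_\psi(\phi)=(u-\phi/u)^2/s$. A negative $\phi$ is worse than $\phi=0$, so we may assume $\phi\ge0$. For $w\ge0$, solving two quadratic inequalities in $u>0$ gives
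$$\mathcal E_\psi(\phi)\le\frac{w^2}s\iff|u^2-\phi|\le wu\iff\Big|u-\sqrt{\phi+w^2/4}\Big|\le\frac w2 .$$
Thus a class has worst-case excess risk at most $w^2/s$ exactly when the corresponding $k$ intervals of length $w$ cover $[a,b]$. This forces $w\ge h$. For $w=h$, the stated $\phi_j$ give the intervals $[a+(j-1)h,\ a+jh]$, which cover $[a,b]$. ∎
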